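\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[bookmarks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\tF}{\widetilde F}
\newcommand{\tL}{\widetilde L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Complexification of smooth projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
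\subjclass[2020]{Primary: 51H25; Secondary: 51H10, 53D35, 32Q65}
\keywords{Smooth projective plane, Baer subplane, elliptic structure, symplectic cut}

\begin{abstract}
It is shown that every smooth projective plane of dimension two is a Baer
subplane of a smooth projective plane of dimension four, and is the fixed set
of an involution that plays the role of complex conjugation. No symmetry,
regularity or closeness to the classical plane is assumed. The complex points
form a symplectic compactification of the cotangent bundle, in which each of
the given lines extends to a sphere. The complex lines close to these spheres
are written down by hand, and the others are pseudoholomorphic curves for an
elliptic structure obtained from Kirszbraun's theorem. As an application,
every regular plane of dimension two is equipped with a system of conics.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
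\tableofcontents

\section{Introduction}

This paper is concerned with the passage from $\RR\PP^2$ to $\CC\PP^2$, and
with the extent to which it survives when Desargues' theorem is given up. A
projective plane is called \emph{smooth} if its points and its lines form
closed manifolds, and the operations of joining and intersecting are smooth.
In each of the dimensions $2$ and $4$, such planes depend on arbitrary
functions \cite{McK}, so there is in general no field of coordinates to extend.

The real plane lies in the complex one as a \emph{Baer subplane}: every complex
point is on a real line, and every complex line has a real point. Subplanes of
this kind are basic to the theory of compact connected planes, see
\cite{CPP} and the survey \cite{Sa}. The problem that we address is to decide
which planes of dimension $2$ occur as Baer subplanes of planes of
dimension~$4$. Theorem~\ref{main} solves it in the smooth category:
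\emph{every smooth plane of dimension $2$ is the fixed Baer subplane of a
smooth involution of a smooth plane of dimension $4$.}

We know of no earlier embedding theorem for arbitrary smooth planes, but
several results are related. The axioms are stable under small perturbations
of the flag manifold \cite{BI,McK}, which takes care of planes close to the
classical one. Ruberman and Starkston \cite{RS} complexified every
\emph{finite} arrangement of pseudolines to an arrangement of symplectic
spheres in $\CC\PP^2$. The twistor construction of LeBrun and Mason \cite{LM}
complexifies a two-parameter family of closed curves, provided that they are
the geodesics of a connection. On $\RR\PP^2$, they show that this hypothesis
forces the family to be the classical one.

Section~\ref{prelim} recalls the characterization of smooth planes by
transversality, and Gromov's theory of elliptic structures \cite{Gr} in the
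form given to it by Sikorav \cite{Si}. We describe coordinates in which the
elliptic structures tamed by a symplectic form make up a convex set.

The complex points are introduced in Section~\ref{points}. A Crofton formula,
like the one used in \cite{AB} to find Finsler metrics with prescribed
geodesics, defines a disc bundle in the cotangent bundle of the given plane.
We close it up by a symplectic cut, as in \cite{Le,Au}. The result is
$\CC\PP^2$ with an anti-symplectic involution, and each of the original lines
is the equator of an invariant symplectic sphere.

One would now like to make these spheres pseudoholomorphic. This is possible
only if the plane is \emph{regular}, which means that the tangent to a line
turns with non-zero speed when the line rotates about a point. We therefore
construct the nearby complex lines directly. Section~\ref{normal} does so to
first order. Section~\ref{near} adds a correction of second order that stops
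the irregularity from spreading off the real locus.

The remaining lines are supplied in Section~\ref{complete}. We extend the
tangent planes of a collar of the family just constructed to a tame elliptic
structure, and glue its lines to ours along that collar. The section ends with
the application to conics.

One limitation should be made clear. Smoothness of the given plane is used at
every stage, and we do not decide whether a compact plane of dimension $2$
whose operations are merely continuous always embeds in one of dimension $4$.

\section{Preliminaries}\label{prelim}

We collect here the facts about incidence geometries and pseudoholomorphic
curves on which the construction rests. Smooth means $C^\infty$.

\subsection{Smooth planes and regular flags}
We write a projective plane as a triple $(P,L,F)$, where $F\subset P\times L$
is the set of flags. A line is identified with the set of its points, and the
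\emph{pencil} of a point is the set of lines through it. The following
criterion is due to B\"odi and Immervoll \cite{BI}, see also
\cite[Theorem~1]{McK}.

\begin{theorem}\label{BI}
Let $(P,L,F)$ be a projective plane in which $P$ and $L$ are closed manifolds
of dimension $2k$. It is smooth if and only if $F$ is a closed submanifold of
dimension $3k$ whose projections to $P$ and $L$ are submersions, distinct lines
are transverse in $P$, and the pencils of distinct points are transverse
in $L$.
\end{theorem}

When $k=1$, both $P$ and $L$ are diffeomorphic to $\RR\PP^2$, and lines and
pencils are circles \cite{CPP}.

Consider more generally a smooth family of embedded $k$-manifolds
$\Sigma_\lambda$ in a $2k$-manifold, with $2k$ parameters $\lambda$. A tangent
vector $\eta$ to the parameter space defines a section of the normal bundle
$N$ of $\Sigma_\lambda$. Suppose that these sections span $N$ at a flag
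$(z,\lambda)$, or equivalently that $(z,\lambda)\mapsto z$ is a submersion
there. The section vanishes at $z$ exactly when $\eta$ is tangent to the
pencil of $z$, and it then has a derivative
\[ A_\eta\colon T_z\Sigma_\lambda\longrightarrow N_z .\]
If $\Sigma_\lambda$ is locally a graph $y=G(x,\lambda)$, then
\begin{equation}\label{A}
 A_\eta=\sum_j\eta_j\,\frac{\partial^2G}{\partial x\,\partial\lambda_j}.
\end{equation}
Thus $A_\eta$ is also the derivative of $\lambda\mapsto T_z\Sigma_\lambda$
along the pencil of $z$.

\begin{definition}
The flag $(z,\lambda)$ is \emph{regular} if $A_\eta$ is invertible for every
non-zero $\eta$ tangent to the pencil of $z$. A plane is regular if all its
flags are.
\end{definition}

For oriented surfaces in an oriented $4$-manifold, we set
$Q(\eta)=\det A_\eta$. This is a quadratic form on the tangent plane to the
pencil, well defined up to a positive factor.

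\begin{example}
The curves $y=\lambda_2+\lambda_1x(\lambda_1^2+x^2)$ satisfy both
transversality conditions of Theorem~\ref{BI}, yet the flags with
$x=\lambda_1=0$ are irregular.
\end{example}

\emph{From now on, $(P,L,F)$ is a smooth plane of dimension $2$, and
$Z\subset F$ is the closed set of its irregular flags.}

\begin{lemma}\label{thin}
The map $\ell\mapsto T_p\ell$ is a homeomorphism from the pencil of $p$ to
$\PP(T_pP)$. Dually, the map sending $p\in\ell$ to the tangent of its pencil is
a homeomorphism $\ell\to\PP(T_\ell L)$. The set $Z$ is nowhere dense in each
fiber of $F\to P$ and of $F\to L$.
\end{lemma}

\begin{proof}
By transversality, both maps are smooth injections of one circle into another.
By \eqref{A}, the critical points of either map are the irregular flags, and an
injective map cannot be critical on an interval.
\end{proof}

\subsection{Elliptic structures}
Let $(V,\omega)$ be a closed symplectic $4$-manifold, oriented by $\omega^2$,
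with a compatible metric. Write $\Lambda^2TV=\Lambda^+\oplus\Lambda^-$ and
$\Lambda^+=\RR\oplus\Lambda^+_0$, where $\RR$ is spanned by the dual of
$\omega$. Let $S\to V$ be the unit sphere bundle of $\Lambda^-$.

An oriented tangent plane has unit bivector $(u^++u^-)/\sqrt2$, where
$u^\pm\in\Lambda^\pm$ are arbitrary unit vectors. Two planes at the same point
are positively transverse if and only if
\begin{equation}\label{pos}
 \ip{u^+_1}{u^+_2}>\ip{u^-_1}{u^-_2}.
\end{equation}
If $A$ is a tangent vector to the Grassmannian, viewed as a map from the plane
to its normal, then up to a positive constant \cite[1.A]{Si}
\begin{equation}\label{det}
 \det A=|du^-(A)|^2-|du^+(A)|^2 .
\end{equation}
The form $\omega$ is positive on the plane if and only if
$u^+=(\sqrt{1-|\psi|^2},\psi)$ with $\psi\in\Lambda_0^+$ and $|\psi|<1$.

We shall describe families of such planes by giving $\psi$, and hence $u^+$, as
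a function of $u^-\in S$. Derivatives of these functions are always taken
along the fibers of $S$.

\begin{definition}
A \emph{tame elliptic structure} $E$ is the set of planes defined by a smooth
function $\psi$ on all of $S$ with $|\psi|<1$ and $\|du^+\|<1$.
\end{definition}

Let $\hat\psi$ be the extension of $\psi$ to $\Lambda^-$ that is positively
homogeneous of degree one.

\begin{lemma}\label{convex}
Let $\psi$ be smooth on an open subset $U$ of a fiber of $S$, with $|\psi|<1$.
\begin{enumerate}[(i)]
\item At any point of $U$, $\|du^+\|<1$ if and only if $\|d\hat\psi\|<1$.
\item If the planes at $u_1^-,u_2^-\in U$ are positively transverse, then
$|\hat\psi(v_1)-\hat\psi(v_2)|<|v_1-v_2|$ for all distinct
$v_1\in\RR_{\ge0}u_1^-$ and $v_2\in\RR_{\ge0}u_2^-$.
\item Suppose that $\|du^+\|\le1$, with strict inequality outside a set that
contains no arc. If distinct points are joined in $U$ by a minimizing geodesic
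of the sphere, their planes are positively transverse.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi$ be a unit vector orthogonal to $u^-$, and $\psi'=d\psi(\xi)$. Then
\[ |du^+(\xi)|^2=|\psi'|^2+\frac{\ip{\psi}{\psi'}^2}{1-|\psi|^2}.\]
This is less than $1$ if and only if
$(1-|\psi|^2)(1-|\psi'|^2)>\ip{\psi}{\psi'}^2$. Since $d\hat\psi$ maps
$u^-,\xi$ to $\psi,\psi'$, the last inequality says that $d\hat\psi$ has norm
less than $1$ on the span of $u^-$ and $\xi$. This proves (i).

If $t_1,t_2>0$, then \eqref{pos} gives
$|t_1\psi_1-t_2\psi_2|\le|t_1u_1^+-t_2u_2^+|<|t_1u_1^--t_2u_2^-|$. If one of
the $v_i$ is zero, (ii) follows from $|\psi|<1$. In (iii), the image of the
geodesic under $u^+$ is strictly shorter than the geodesic, whence \eqref{pos}.
\end{proof}

Tame elliptic structures therefore correspond to the convex set of functions
with $\|d\hat\psi\|<1$. If $V=\CC\PP^2$, an \emph{$E$-line} is an embedded
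sphere of degree one whose oriented tangent planes lie in $E$. The next result
is due to Gromov \cite[2.4.E]{Gr}, and is proved in \cite[2.E, 2.F, 3.A]{Si}.

\begin{theorem}\label{gromov}
Let $\omega$ be a positive multiple of the Fubini--Study form on $\CC\PP^2$,
and let $E$ be a tame elliptic structure. The $E$-lines form a smooth family
parametrized by a closed $4$-manifold. Each plane of $E$ is tangent to exactly
one $E$-line, which depends smoothly on it.
\end{theorem}

A symplectic surface has a \emph{lift} to $S$, defined by the vectors $u^-$ of
its tangent planes. The theorem says that the lifts of the $E$-lines are the
fibers of a smooth fibration of $S$.

\section{Complex points and real lines}\label{points}

Let $\tL$ be the space of oriented lines, let $\tF\subset P\times\tL$ be the
corresponding space of flags, and let $\iota$ denote reversal of orientation.
By Lemma~\ref{thin}, the oriented lines through $p$ form one circle,
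homeomorphic to the circle of rays in $T_pP$. Hence $\tL$ is connected, and is
a sphere.

\subsection{A Crofton form}
Fix a Riemannian metric on $L$, and let $\Omega$ be an associated area form on
$\tL$, pulled back to $\tF$. It satisfies $\iota^*\Omega=-\Omega$. A $1$-form
on $\tF$ that vanishes on the fibers over $P$ assigns to each flag $(p,\ell)$
a covector at $p$.

\begin{proposition}\label{crofton}
There is a unique $1$-form $\alpha$ on $\tF$ that vanishes on the fibers over
$P$ and satisfies $\iota^*\alpha=-\alpha$ and $d\alpha=\Omega$. For one choice
of the sign of $\Omega$:
\begin{enumerate}[(i)]
\item $\alpha$ is positive along every oriented line;
\item $(p,\ell,r)\mapsto r\alpha_{p,\ell}$ is a diffeomorphism from
$\tF\times(0,\infty)$ to the complement of the zero section in $T^*P$;
\item if two distinct lines through $p$, oriented in any way, have positive
tangent vectors $X_1,X_2$ and covectors $\alpha_1,\alpha_2$, then
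\[ \alpha_1(X_1)\alpha_2(X_2)-\alpha_1(X_2)\alpha_2(X_1)>0 .\]
\end{enumerate}
\end{proposition}

\begin{proof}
Trivialize $\tF\to P$ locally, with a fiber coordinate
$\varphi\in\RR/2\pi\ZZ$ in which $\iota$ is translation by $\pi$. Let
$c_\varphi\in T_p^*P$ be the contraction of $\Omega$ with $\partial_\varphi$,
so that $c_{\varphi+\pi}=-c_\varphi$. This covector is non-zero, because
$\tF\to\tL$ is a submersion that immerses the pencil. Its kernel is spanned by
the tangent $X_\varphi$ to the line $\varphi$. The equation
$\partial_\varphi\alpha=c$ has exactly one odd solution, namely
\[ \alpha_\varphi=\frac12\int_{\varphi-\pi}^{\varphi}c_{\varphi'}\,d\varphi' ,\]
so these local solutions define a global form. The closed form
$d\alpha-\Omega$ is annihilated by $\partial_\varphi$, and is thus pulled back
from $P$. Being odd under $\iota$, it is zero.

By transversality, $c_{\varphi'}(X_\varphi)\ne0$ for
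$\varphi-\pi<\varphi'<\varphi$. Hence $\alpha_\varphi(X_\varphi)\ne0$, and (i)
follows since $\tF$ is connected. In particular, $\alpha_\varphi$ and its
derivative $c_\varphi$ are independent, so $\varphi\mapsto\RR_{>0}\alpha_\varphi$
is a covering of circles. Identify $T_p^*P$ with $T_pP$ by an inner product.
By (i), this covering is homotopic to the homeomorphism
$\varphi\mapsto\RR_{>0}X_\varphi$, which proves (ii). The two homeomorphisms
turn in the same sense and commute with antipodal maps. Therefore
$\det(\alpha_1,\alpha_2)$ and $\det(X_1,X_2)$ are non-zero and have the same
sign, and this is (iii).
\end{proof}

By Stokes' theorem, all oriented lines have the same $\alpha$-length. We scale
the metric on $L$ to make this length $\pi$, and write $t$ for the
$\alpha$-arclength along a line. Then $\tF\to\tL$ is a principal
$\RR/\pi\ZZ$-bundle with connection $\alpha$.

\subsection{The symplectic cut}
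The canonical symplectic form on $T^*P$ is given, off the zero section, by
$\omega=d(r\alpha)$.

\begin{definition}
Let $V$ be obtained from $\{r\alpha_{p,\ell}:0\le r\le1\}\subset T^*P$ by
collapsing each circle $\{\alpha_{p,\ell}:p\in\ell\}$, $\ell\in\tL$, to a
point. Let $\sigma$ be the involution of $V$ that changes the sign of
covectors. The \emph{real line} $\Sigma_\ell$ is the image in $V$ of
\[ \{r\alpha_{p,\ell}: p\in\ell,\ -1\le r\le1\}.\]
\end{definition}

This is a symplectic cut \cite{Le}. Near $r=1$, the space $V$ is the disc
bundle over $\tL$ associated to $\tF$, with fiber coordinate
$\sqrt{1-r}\,e^{2it}$, and $\omega=\Omega-d((1-r)\alpha)$ is smooth and
non-degenerate there. The involution $\sigma$ is smooth and anti-symplectic,
and its fixed set is the zero section $P$.

Each $\Sigma_\ell$ is an embedded $\sigma$-invariant sphere with equator
$\Sigma_\ell\cap P=\ell$, and does not depend on the orientation of $\ell$. We
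orient it by $\omega$, which restricts to $dr\wedge dt$. The pairs $(z,\ell)$
with $z\in\Sigma_\ell$ form a sphere bundle $\Rr\to L$, containing $F$ as the
hypersurface $r=0$.

\begin{proposition}\label{cut}
\begin{enumerate}[(i)]
\item The projection $\Rr\to V$ maps $\Rr\setminus F$ diffeomorphically onto
$V\setminus P$, and its Jacobian vanishes to order exactly one along $F$.
\item Distinct real lines meet in one point, where they are positively
transverse.
\item $(V,\omega)$ is $\CC\PP^2$ with a positive multiple of the Fubini--Study
form, and the real lines have degree one.
\end{enumerate}
\end{proposition}

\begin{proof}
The first assertion follows from Proposition~\ref{crofton}(ii). Near $F$, the
projection is $(p,\varphi,r)\mapsto r\alpha_\varphi$, whose Jacobian is
$\pm r\det(\alpha_\varphi,c_\varphi)$.

So two real lines meet only at the common point $p$ of their equators. Their
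tangent planes in $T_p^*P\oplus T_pP$ have oriented bases $(\alpha_i,X_i)$, and
$\frac12\omega^2(\alpha_1,X_1,\alpha_2,X_2)$ is the positive number in
Proposition~\ref{crofton}(iii).

The real lines are isotopic to one another, so each has self-intersection $1$.
By McDuff's theorem \cite{McD}, a closed connected symplectic $4$-manifold
containing such a symplectic sphere is a symplectic blow-up of $\CC\PP^2$, in
which the sphere has the class of a line. No point is blown up, since
$\chi(V)=\chi(P)+\chi(\tL)=3$.
\end{proof}

We fix a $\sigma$-invariant metric on $V$ compatible with $\omega$, obtained
from any invariant metric by polar decomposition. The involution acts on
symplectic planes, always oriented by $\omega$, through $-\Lambda^2d\sigma$.
This gives isometric actions on $S$ and $\Lambda_0^+$.

\section{Normal bundles of real lines}\label{normal}

Let $N\to\Rr$ be the bundle of normal planes to the real lines, and let
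$e\colon T_\ell L\to N_{z,\ell}$ assign to a variation of $\ell$ the resulting
normal vector. This gives two of the four dimensions in which a complex line
should move. Our task is to find the other two.

\subsection{Real variations}
Orient $\ell$, and replace $r$ by the coordinate $s\in[-1,1]$ defined by
$r=2s/(1+s^2)$. Let $\theta_0(t)$ be the angle, in an orthonormal frame of
$T_\ell L$, of the tangent to the pencil of the point $t\in\ell$. By
Lemma~\ref{thin}, the frame can be oriented so that
\[ \theta_0'\ge0,\qquad \theta_0(t+\pi)=\theta_0(t)+\pi ,\]
and $\theta_0'$ vanishes exactly on $Z$. Write
$\theta_0(t)=t+\mathrm{const}+g(t)$, where $g$ has period $\pi$ and mean zero.

Fix a smooth even function $\chi\colon[-1,1]\to[0,1]$ that equals $s^2$ near
$0$, is positive for $s\ne0$, and equals $1$ for $|s|\ge\frac12$. For
$0\le\mu\le1$, set
\[ \theta^\mu(t,s)=\theta_0(t)-\big(\chi(s)+\mu(1-\chi(s))\big)g(t).\]
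Then $\partial_t\theta^\mu$ is a convex combination of $\theta_0'$ and $1$, and
\begin{equation}\label{speed}
 \partial_t\theta^\mu\ge\max\{\chi,\mu\}.
\end{equation}
Define unit vectors in $T_\ell L$ by
\[ m^\mu=(\cos\theta^\mu,\sin\theta^\mu),\qquad
   n^\mu=(\sin\theta^\mu,-\cos\theta^\mu).\]
We omit the superscript when $\mu=0$, so that $dn=m\,d\theta$ and
$dm=-n\,d\theta$. The complex vectors $n^\mu+is\,m^\mu$ are independent of the
orientation of $\ell$ and of the frame, apart from a sign common to all $\mu$.

Extend the inner product complex bilinearly, and let
$\kappa(z)\subset T_\ell L\otimes\CC$ be the kernel of
$\ip{\,\cdot\,}{n+is\,m}$. If $\epsilon$ is the value of $n+im$ at angle zero,
then $n+is\,m$ is proportional to
\[ \epsilon+\frac{1-s}{1+s}\,e^{2i\theta}\,\bar\epsilon
  =\epsilon+\sqrt{\frac{1-r}{1+r}}\;e^{2i\theta}\,\bar\epsilon .\]
Since $\theta-t$ is constant near the poles, the map
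$\kappa\colon\Sigma_\ell\to\PP(T_\ell L\otimes\CC)$ is a smooth homeomorphism,
and a local diffeomorphism at the poles.

\begin{lemma}\label{model}
There is an isomorphism of real vector bundles
$N\cong(TL\otimes\CC)/\kappa$ under which $e$ is induced by the inclusion of
$TL$. If the quotient is identified with $\CC$ for $|s|<1$ by means of
$\ip{\,\cdot\,}{n+is\,m}$, then $\sigma$ acts by $s\mapsto-s$ and complex
conjugation.
\end{lemma}

\begin{proof}
For $s\ne0$, both $e$ and $TL\to(TL\otimes\CC)/\kappa$ are invertible, and this
defines the isomorphism off $F$. The second map sends $n,m$ to $1,is$. On $F$,
the vector $m$ is tangent to the pencil, so $e(m)=0$ there and $e(m)/s$ is
smooth. By Proposition~\ref{cut}(i), the sections $e(n)$ and $e(m)/s$ form a
frame along $F$. They correspond to $1$ and $i$, so the isomorphism extends.
The first section is even under $\sigma$, and the second is odd.
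\end{proof}

\subsection{Imaginary variations}
In the trivialization of Lemma~\ref{model}, define
\[ e'(w)=i\,\ip{w}{n^\mu+is\,m^\mu},\qquad w\in T_\ell L .\]
For $|s|\ge\frac12$ this is the class of $iw$, so $e'(w)$ is a smooth section
of $N$ over all of $\Sigma_\ell$. The involution takes it to $e'(-w)$.

A pair $(\eta,w)\in T_\ell L\oplus T_\ell L$ now gives a section
$e(\eta)+e'(w)$. On the pairs whose section vanishes at $z$, we have the
derivative $A$ and the form $Q=\det A$, as in Section~\ref{prelim}. For $s$ and
$\mu$ small, $a=\ip{\eta}{m}$ and $b=\ip{w}{m^\mu}$ are coordinates on this
space of pairs. Using the frames $(\partial_t,\partial_s)$ and $(1,i)$, we write
\[ Q=Q_{11}a^2+2Q_{12}ab+Q_{22}b^2,\qquad D=Q_{11}Q_{22}-Q_{12}^2 .\]

\begin{proposition}\label{first}
For all sufficiently small $\mu>0$, the sections $e(\eta)+e'(w)$ span $N$ at
every point, and $Q$ is positive definite on $\Rr\setminus Z$. At points of $Z$,
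\begin{equation}\label{atZ}
 A=\begin{pmatrix}0&-b\\ \mu b&a\end{pmatrix},\qquad Q=\mu b^2 .
\end{equation}
Moreover, $D\ge\mu s^2/8$ near $F$.
\end{proposition}

\begin{proof}
Suppose first that $\mu=0$. The section is then the class of $\eta+iw$. These
sections span $N$, and each non-zero one vanishes at exactly one point because
$\kappa$ is a homeomorphism. At a zero with $|s|<1$ we have
$\ip{\eta+iw}{n}=-is(a+ib)$, so the derivative is
$(a+ib)\big((1-s^2)d\theta+i\,ds\big)$. Its determinant is
\begin{equation}\label{Qzero}
 (a^2+b^2)(1-s^2)\,\partial_t\theta .
\end{equation}
A zero at a pole is non-degenerate, since $\kappa$ is a local diffeomorphism
there. Hence $Q$ is definite on the connected set $\Sigma_\ell\setminus Z$. It
is positive because $N$ has Euler number $1$, and this also shows that our
frames give determinants their correct sign.

For any $s_0>0$, positivity on the compact set $|s|\ge s_0$ persists for small
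$\mu$, as does the spanning property on $\Rr$. It remains to treat small $s$.
The real and imaginary parts of the section are
\[ \ip{\eta}{n}-s\ip{w}{m^\mu},\qquad s\ip{\eta}{m}+\ip{w}{n^\mu}.\]
At a zero with $s=0$ we have $\eta=am$ and $w=bm^\mu$, so that
\[ A=\begin{pmatrix}a\,\theta_0'&-b\\ b\,\partial_t\theta^\mu&a\end{pmatrix},
 \qquad Q=a^2\theta_0'+b^2\partial_t\theta^\mu,\qquad
 \partial_t\theta^\mu=(1-\mu)\theta_0'+\mu .\]
This proves \eqref{atZ}, and positivity on $F\setminus Z$.

The symmetry $\sigma$ changes the signs of $s$ and $b$. So $Q_{11}$ and
$Q_{22}$ are even in $s$, while $Q_{12}$ is odd. They are smooth in all
variables including $\mu$, and we know them when $\mu=0$ and when $s=0$.
Therefore, with uniform constants,
\begin{align*}
 Q_{11}&=(1-s^2)\,\partial_t\theta+O(\mu s^2),\\
 Q_{22}&=(1-s^2)\,\partial_t\theta^\mu+O(\mu s^2),\\
 Q_{12}&=O(\mu s).
\end{align*}
By \eqref{speed}, we can choose $s_0$ so that $Q_{11}\ge s^2/2$ and
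$Q_{22}\ge\mu/2$ for $|s|\le s_0$ and all small $\mu$. Then
$D\ge\mu s^2/4-O(\mu^2s^2)\ge\mu s^2/8$ if $\mu$ is small enough.
\end{proof}

We fix such a value of $\mu$ for the rest of the paper.

\section{Lines near the real ones}\label{near}

Identify $N$ with the orthogonal complement of $T\Sigma_\ell$. Given a
$\sigma$-invariant section $H$ of $N\to\Rr$, and $w\in T_\ell L$, set
\begin{equation}\label{family}
 \Sigma_{\ell,w}=\big\{\exp_z\big(e'(w)+|w|^2H\big):z\in\Sigma_\ell\big\}.
\end{equation}
For small $|w|$ these are embedded symplectic spheres of degree one, with
$\Sigma_{\ell,0}=\Sigma_\ell$ and $\sigma(\Sigma_{\ell,w})=\Sigma_{\ell,-w}$.
Let $\Ff_\rho$ be the $6$-manifold of flags of this family with $|w|<\rho$.
Along $\Rr\subset\Ff_\rho$, the form $Q$ is that of Proposition~\ref{first},
whatever the choice of $H$. If the plane is regular, we may take $H=0$. In
general, $H$ is needed to keep $Q$ positive near $Z$.

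\subsection{The correction of second order}
On $F$, an invariant section has the form $H=h\,e(n)$, and any $h$ can be
realized by extending and averaging. Let $X=\partial_t$ be the vector field on
$F$ along the lines, and let $Y$ be the vector field along the pencils that
projects to $m$. Each of $h,X,Y$ is defined up to sign. Changing the sign of
$m$ changes the signs of $Y$ and $h$. Reversing $\ell$ while keeping $m$
changes those of $X$ and $h$. So $YXh$ is a well-defined function on $F$.

\begin{lemma}\label{wiggle}
For every $M>0$, one can choose $h$ so that $|h|\le1$, $|Xh|\le1$ and $YXh=M$
at all points of $Z$.
\end{lemma}

\begin{proof}
Consider either of the circle bundles $F\to P$ and $F\to L$, and a real line
bundle on $F$ with structure group $\{\pm1\}$. We claim that any smooth
$1$-form $\beta$ along the fibers, with values in this line bundle, agrees near
$Z$ with the fiber derivative of a section of norm at most $1$.

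By Lemma~\ref{thin}, the part of $Z$ in a given fiber is covered by the
interiors of finitely many disjoint closed arcs, which can be taken as short as
we please. In a local trivialization, the same arcs serve for nearby fibers. On
each arc, integrate $\beta$ from an endpoint, and multiply by a cut-off
function supported in the arc and equal to $1$ near $Z$. This proves the claim
locally on the base. A partition of unity on the base is constant on the
fibers, and so combines the local solutions.

Apply the claim to $F\to P$ to obtain $h_1$, with the sign ambiguity of $Xh$,
such that $|h_1|\le1$ and $Yh_1=M$ near $Z$. Then apply it to $F\to L$ to obtain
$h$ with $|h|\le1$ and $Xh=h_1$ near $Z$.
\end{proof}

\begin{proposition}\label{second}
There exist $H$ and $\rho_0>0$ such that $\Ff_{\rho_0}\to V$ is a submersion
and $Q$ is positive definite on $\Ff_{\rho_0}\setminus Z$.
\end{proposition}

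\begin{proof}
Take $h$ as in Lemma~\ref{wiggle}. By Proposition~\ref{first} and the
compactness of $\Rr$, it is enough to find one $M$ for which $Q$ is positive
definite off $F$ near each flag $(p,\ell_0)\in Z$.

\smallskip\noindent\emph{Coordinates.}
Place the origin of $t$ at $p$. Take $x=(t,s)$ on $\Sigma_{\ell_0}$, and use the
normal exponential map and the frame $(1,i)$ to complete $x$ to coordinates
$(x,y)$ on $V$. Then $\sigma$ changes the signs of $x_2$ and $y_2$. Let
$(\ell_1,\ell_2)$ be coordinates on $L$, centred at $\ell_0$, whose coordinate
vectors there are the values of $m,n$ at $p$. Let $(w_1,w_2)$ be the components
of $w$ in an orthonormal frame that extends the values of $m^\mu,n^\mu$ at $p$.
These choices do not involve $H$, and can be made to vary smoothly with the
flag, locally on $F$. We write $C$ for constants independent of $H$, $M$ and
the flag.

The spheres are graphs $y=G(x,\ell,w)$, and we use $(x,\ell,w)$ as coordinates
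on the flags. Put $\nu=(x_2,w_1,w_2)$, so that $F=\{\nu=0\}$. The component
$G_1$ is even in $\nu$ and $G_2$ is odd. The symbol $O_k$ denotes a smooth
function, possibly depending on $H$, that vanishes to order $k$ in $\nu$.

The matrix $B=(\partial_{\ell_2}G,\partial_{w_2}G)$ is the identity at the
origin. So the tangent planes to the pencils have a basis
\[ \eta_+=\partial_{\ell_1}+c_1\partial_{\ell_2}+c_2\partial_{w_2},\qquad
   \eta_-=\partial_{w_1}+d_1\partial_{\ell_2}+d_2\partial_{w_2}.\]
Here $c_1,d_2$ are even, $c_2,d_1$ are odd, and all four vanish at the origin.
Let $A^\pm$ be the matrices \eqref{A} of $\eta_\pm$. The diagonal entries of
$A^+$ and the off-diagonal entries of $A^-$ are even, and the other entries are
odd. We now let $D$ denote the determinant of $Q$ in the basis $\eta_\pm$. It is
even in $\nu$, and non-negative on $F$.

\smallskip\noindent\emph{The quadratic part of $D$.}
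Restrict to the slice $x_1=\ell_1=\ell_2=0$. By \eqref{atZ}, the only non-zero
entries at the origin are $A^+_{22}=1$, $A^-_{12}=-1$ and $A^-_{21}=\mu$.
Expanding $\det(aA^++bA^-)$ and using parity, we find
\begin{equation}\label{disc}
 D=\mu\big(A^+_{11}-A^+_{12}A^+_{21}\big)
  -\tfrac14\big(A^-_{11}-\mu A^+_{12}+A^+_{21}\big)^2+O_4 .
\end{equation}
Let $D_2(\nu)$ be the quadratic term of $D$ on the slice. We mark with a
superscript $0$ the objects belonging to $H=0$, and write $\delta$ for the
change caused by $H$. The basis $\eta_\pm$ agrees at the origin with that of
Proposition~\ref{first}, so $D_2^0\ge\mu x_2^2/8$ when $w=0$. Hence
\begin{equation}\label{Dzero}
 D_2^0\ge\tfrac18\mu x_2^2-C|\nu||w| .
\end{equation}

\smallskip\noindent\emph{The effect of $H$.}
By \eqref{family} and parity, we have near the origin
\[ \delta G_1=|w|^2\,\tilde h(x_1,\ell)+O_4,\qquad \delta G_2=O_3 .\]
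Here $\tilde h=fh$, where $f(x_1,\ell)$ is defined by
$e(n)=f\,\partial_{y_1}$ in $N$. For $\ell=\ell_0$ we have $f=1$ and
$X=\partial_{x_1}$, and at the origin $Y=\partial_{\ell_1}$. In particular
$\partial_{x_1}f=0$ at the origin, so no term in $Yh$ appears in
$\partial_{\ell_1}\partial_{x_1}\tilde h$. Lemma~\ref{wiggle} therefore gives,
at the origin,
\begin{equation}\label{htilde}
 |\partial_{x_1}\tilde h|\le1,\qquad
 |\partial_{\ell_1}\partial_{x_1}\tilde h-M|\le C .
\end{equation}

Return to the slice. The equations $\partial_{\eta_\pm}G=0$ give
$B\,\delta c=-\partial_{\eta_+^0}\delta G$ and
$B\,\delta d=-\partial_{\eta_-^0}\delta G$. Consequently
\[ \delta c=(O_2,O_3),\qquad \delta d=(O_1,O_2).\]
Along $\ell_0$, we have $\partial_{\ell_2}G_1=\cos(\theta_0(t)-\theta_0(0))$.
Thus the even function $\partial_{x_1}\partial_{\ell_2}G_1$, which multiplies
$\delta c_1$ and $\delta d_1$ in the upper left entries, is $O_2$ on the slice.
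Substitution in \eqref{A} now yields
\begin{align*}
 \delta A^+_{11}&=|w|^2\,\partial_{\ell_1}\partial_{x_1}\tilde h
       +2c_2^0\,w_2\,\partial_{x_1}\tilde h+O_4,\\
 \delta A^-_{11}&=2w_1\,\partial_{x_1}\tilde h+O_3,\\
 \delta A^+_{12}&=O_3,\qquad \delta A^+_{21}=O_3 .
\end{align*}
Combining these formulae with \eqref{disc}, \eqref{Dzero} and \eqref{htilde},
we obtain
\[ D_2\ge\tfrac18\mu x_2^2+\mu M|w|^2-C|\nu||w| .\]

Fix $M$ so large that the right-hand side is positive for $\nu\ne0$. The
Hessian of $D$ in $\nu$ is then positive definite at the origin, and hence at
nearby points of $F$. As $D$ is even in $\nu$ and non-negative on $F$, it is
positive off $F$ in a neighbourhood of the origin. Since $Q(\eta_-)$ is close
to $\mu$, the form $Q$ is positive definite there.
\end{proof}

\subsection{Tangent planes}
We next translate Proposition~\ref{second} into the language of
Lemma~\ref{convex}. Lifting the spheres \eqref{family} defines a map
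$u^-\colon\Ff_{\rho_0}\to S$ over $V$.

\begin{proposition}\label{graph}
After decreasing $\rho_0$, the map $u^-$ is an open embedding. The tangent
planes of the family are thus given by a $\sigma$-equivariant function $\psi_0$
on its image. It satisfies $\|du^+\|\le1$, with strict inequality off $Z$.
For sufficiently small $\rho$, distinct flags of $\Ff_\rho$ at the same point
of $V$ have positively transverse tangent planes.
\end{proposition}

\begin{proof}
Let $\eta\ne0$ be tangent to a pencil. By Proposition~\ref{second} and
\eqref{atZ}, we have $A_\eta\ne0$ and $\det A_\eta\ge0$, the inequality being
strict off $Z$. Formula \eqref{det} shows that $du^-(A_\eta)\ne0$, so $u^-$ is
a local diffeomorphism. It also gives the bound on $du^+$. By
Proposition~\ref{cut}(ii) and \eqref{pos}, the map $u^-$ is injective on the
compact set $\Rr$. It is therefore injective on a neighbourhood of $\Rr$.

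Identify $\Ff_{\rho_0}$ with its image. Choose $\epsilon>0$ such that
$\Ff_{\rho_0}$ contains the fiberwise $\epsilon$-neighbourhood of
$\Ff_{\rho_0/2}$. By Lemma~\ref{thin}, the set $Z$ contains no arc of a fiber.
So Lemma~\ref{convex}(iii) proves the last assertion for pairs at distance less
than $\epsilon$. For pairs at distance at least $\epsilon$, the strict
inequality \eqref{pos} holds on $\Rr$, and by compactness it holds on
$\Ff_\rho$ for small $\rho$.
\end{proof}

\section{Completing the plane}\label{complete}

From now on, we regard $\Ff_{\rho_0}$ as an open subset of $S$. We must fill the
rest of $S$ with lifts of spheres.

\subsection{An extension lemma}
Kirszbraun's theorem \cite{Ki} states that a Lipschitz map from a subset of one
Euclidean space to another extends to the whole space with the same Lipschitz
constant. We need a smooth version with parameters.

\begin{lemma}\label{extend}
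Let $K\subset S$ be compact and $\sigma$-invariant, and let $K'$ be a compact
subset of its interior. Let $\psi_0$ be a smooth equivariant function near $K$
with $|\psi_0|<1$ and $\|du^+\|<1$. Suppose that distinct points of $K$ in the
same fiber define positively transverse planes. Then $\psi_0$ agrees on $K'$
with a $\sigma$-invariant tame elliptic structure.
\end{lemma}

\begin{proof}
There is $\gamma<1$ such that $\|d\hat\psi_0\|\le\gamma$ on $K$, and such that
$\hat\psi_0$ is $\gamma$-Lipschitz on the cone over each fiber $K_z$. The first
condition comes from Lemma~\ref{convex}(i). If the second failed, there would
be pairs $v_j\ne v_j'$ in these cones, the longer being a unit vector, whose
difference quotients have lower limit at least $1$. Pass to a convergent
subsequence. Distinct limits contradict Lemma~\ref{convex}(ii), or
$|\psi_0|<1$ if they lie on the same ray. Equal limits contradict
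$\|d\hat\psi_0\|<1$, by the mean value inequality.

Fix $z$ with $K_z$ non-empty. By Kirszbraun's theorem, the set of
$\gamma$-Lipschitz maps $\Lambda^-_z\to(\Lambda^+_0)_z$ that agree with
$\hat\psi_0$ on the cone over $K_z$ is non-empty. It is convex and compact for
locally uniform convergence, and the group of positive dilations acts affinely
on it by conjugation. The Markov--Kakutani theorem provides a fixed point, that
is, a homogeneous extension.

Let $\epsilon>0$. Average this extension over rotations of $\Lambda^-_z$,
against a smooth probability density concentrated near the identity. The result
is homogeneous, $\gamma$-Lipschitz and smooth away from $0$. Transport it to
nearby fibers by isometric trivializations. Since $K$ is compact, we can arrange
that it differs from $\psi_0$ by less than $\epsilon$ on the part of $K$ over
some neighbourhood of $z$. If $K_z$ is empty, use the zero map on a
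neighbourhood over which $K$ is empty.

A partition of unity on $V$, followed by averaging over $\sigma$, produces a
smooth equivariant function $\psi_1$ on $S$ with $\|d\hat\psi_1\|\le\gamma$, and
with $|\psi_1-\psi_0|\le\epsilon$ on $K$. Let $\tau\colon S\to[0,1]$ be a smooth
invariant function, chosen independently of $\epsilon$, that is supported in
$K$ and equals $1$ on $K'$. Then $\psi=\tau\psi_0+(1-\tau)\psi_1$ satisfies
\[ \|d\hat\psi\|\le\gamma+\epsilon\sup\|d\tau\| ,\]
which is less than $1$ for small $\epsilon$. Now apply Lemma~\ref{convex}(i).
\end{proof}

\subsection{The embedding theorem}
All the ingredients are in place.

\begin{theorem}\label{main}
Let $(P,L,F)$ be any smooth projective plane of dimension $2$. There is a
smooth projective plane $(V,W,S)$ of dimension $4$, with a smooth collineation
$\sigma$ of order two, such that:
\begin{enumerate}[(i)]
\item the fixed points and fixed lines of $\sigma$ form a Baer subplane,
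smoothly isomorphic to $(P,L,F)$;
\item $V$ can be identified with $\CC\PP^2$ so that, for the Fubini--Study form,
all lines are symplectic and $\sigma$ is anti-symplectic;
\item the irregular flags of $(V,W,S)$ are exactly those of $(P,L,F)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\rho$ so that the last assertion of Proposition~\ref{graph} holds on
$\Ff_{5\rho}$. Apply Lemma~\ref{extend} to the collars
\[ K=\{\rho\le|w|\le4\rho\},\qquad K'=\{2\rho\le|w|\le3\rho\},\]
and call the resulting elliptic structure $E$.

\smallskip\noindent\emph{The space of lines.}
By Proposition~\ref{cut}(iii) and Theorem~\ref{gromov}, the lifts of the
$E$-lines fiber $S$. The spheres $\Sigma_{\ell,w}$ with $2\rho\le|w|\le3\rho$
are $E$-lines, and their lifts fill $K'$. The lift of any other $E$-line misses
$K'$. Being connected, it lies either in $\Ff_{2\rho}$ or outside the closure of
$\Ff_{3\rho}$.

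Let $W$ consist of the spheres $\Sigma_{\ell,w}$ with $|w|<3\rho$, together with
the $E$-lines whose lifts lie outside the closure of $\Ff_{2\rho}$. We call its
members \emph{lines}. Their lifts define smooth sphere fibrations on two open
sets that cover $S$, and these fibrations coincide on the overlap, which is a
union of fibers. Hence $W$ is a closed $4$-manifold and $S\to W$ is a sphere
bundle. Each fiber embeds in $V$, so $S$ embeds in $V\times W$ as the manifold
of flags, and both projections are submersions. The involution $\sigma$ acts
smoothly on $W$.

The tangent planes of the lines are given by a single smooth function on $S$,
equal to $\psi_0$ on $\Ff_{3\rho}$ and to the function defining $E$ outside
$\Ff_{2\rho}$. It satisfies $\|du^+\|\le1$, with strict inequality off $Z$.
By \eqref{det}, the form $Q$ is positive definite on $S\setminus Z$. On $Z$ it is
given by \eqref{atZ}.

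\smallskip\noindent\emph{Two lines meet once.}
Distinct lines through $z$ have disjoint lifts, and so define distinct points
of the fiber $S_z$. Lemma~\ref{convex}(iii) shows that they are positively
transverse at $z$. Both have degree one, so they have exactly one common point.

\smallskip\noindent\emph{Two points lie on a line.}
Fix $z\in V$. The flags $(z',\lambda)$ for which $\lambda$ passes through $z$
form a closed $4$-manifold. Its projection to $V$ is injective where $z'\ne z$,
by the previous step. The image of this part is open in $V\setminus\{z\}$ by
invariance of domain, and closed by compactness. It is therefore all of
$V\setminus\{z\}$. A quadrangle of $P$ is a quadrangle of $V$, so $(V,W,S)$ is
a projective plane.

\smallskip\noindent\emph{Pencils are transverse.}
We must show that the normal section defined by a non-zero vector in
$T_\lambda W$ cannot vanish at two points. Suppose first that
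$\lambda=\Sigma_\ell$ and that the section is $e(\eta)$. It has no zero off $P$
by Proposition~\ref{cut}(i), and just one on $\ell$ by Lemma~\ref{thin}. In every
other case, $\det A>0$ at each zero. This is clear off $Z$, and on $Z$ it follows
from \eqref{atZ} because $b\ne0$. As the normal bundle has Euler number $1$,
there is exactly one zero.

\smallskip
The plane is thus smooth by Theorem~\ref{BI}, and (ii) and (iii) have been
established. The fixed points of $\sigma$ are those of $P$, and the real lines
are fixed. A symplectic sphere cannot lie in the Lagrangian surface $P$, so any
fixed line contains two distinct points $z$ and $\sigma(z)$. It then coincides
with the real line through $z$. Since $\Sigma_\ell\cap P=\ell$, the fixed
subplane is $(P,L,F)$. Finally, every point lies on a real line, and a non-real
line $\lambda$ contains the real point $\lambda\cap\sigma(\lambda)$. This
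proves (i).
\end{proof}

\begin{remark}
If a compact Lie group acts smoothly on $(P,L,F)$ by collineations, one can
arrange that the action extends to $(V,W,S)$ and commutes with $\sigma$. Start
with an invariant metric on $L$. Uniqueness and positivity in
Proposition~\ref{crofton} make $\alpha$ invariant, and $e'$ is then
equivariant. The metric on $V$ can be chosen invariant, and the conditions
imposed on $H$, $\psi_1$ and $\tau$ are preserved by averaging.
\end{remark}

\subsection{Conics}
If the given plane is regular, then so is its complexification, and the tangent
planes of the lines form an elliptic structure. A \emph{smooth conic} is an
embedded surface of degree two whose tangent planes belong to this structure.
McKay \cite{McK} proved that, in a regular plane of dimension $4$, any five
points with no three collinear lie on a unique smooth conic, and that smooth
conics are spheres. This has a consequence that involves only the real plane.

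\begin{corollary}
Every regular smooth projective plane of dimension $2$ carries a family of
smoothly embedded circles with the following properties. Any five points, no
three of them collinear, lie on exactly one member. Each member meets each line
in at most two points, and distinct members have at most four points in common.
\end{corollary}

\begin{proof}
The involution $\sigma$ reverses the orientation of any invariant smooth conic.
Its fixed set on that sphere is therefore empty or a circle, and we take the
family of all these circles. The conic through five real points, no three
collinear, is invariant because it is unique. The two bounds follow from
positivity of intersections for elliptic structures \cite[2.E]{Si}.
\end{proof}

\end{document}
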